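\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\rt}{\varnothing}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Darcy's law for yield stress fluids on trees with random thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the flow of a yield stress fluid through a deep regular tree of pipes with independent
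random opening thresholds. Near the onset of flow we prove the exponential Darcy law predicted by
Schimmenti et al. Our main result concerns the pressures at which this law breaks down. There the flow
curve converges in probability to a random travelling wave, whose position for a Bingham fluid has a
logarithmic correction with coefficient $5/2$. For Bingham fluids we also find, up to a bounded error,
the pressure required for every larger flow rate. The proofs combine convex duality, branching random
walks with killing and a local modification of the thresholds.
\end{abstract}

\section{Introduction}
According to Darcy's law, the rate at which a Newtonian fluid passes through a porous medium is
proportional to the applied pressure. For a fluid with a yield stress this is false. Such a fluid enters a
pipe only if the pressure drop exceeds a threshold, so that the set of conducting pipes itself depends on
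the pressure. The problem of finding the resulting flow curve goes back at least to \cite{RH87}. For a
tree of pipes, predictions were made in \cite{S23} and tested numerically in \cite{MR25}. To our
knowledge they have not been proven.

In its basic form the problem is the following. Every edge $e$ of a $b$-ary tree of depth $n$ carries an
independent threshold $\tau_e$, and a pressure drop $\Delta p$ along $e$ produces the flow
\[
q_e=(\Delta p-\tau_e)_+ .
\]
The root is held at pressure $P$, the leaves are held at pressure $0$, and no fluid is lost at the other
vertices. We ask for the total flow $Q_n(P)$. It is positive precisely when $P$ exceeds the least sum
$Y_n$ of thresholds on a path to a leaf, and the theory of branching random walks gives
$Y_n\approx\gamma n+\frac3{2\beta}\ln n$ for certain constants $\beta$ and $\gamma$.

We describe the curve to the right of $Y_n$. First we prove the prediction
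\[
\lim_{n\to\infty}n\,\E\big(Q_n(Y_n+x)\big)=\frac{e^{\beta x}-1}{\beta}.
\]
We then show that the exponential growth continues up to the pressure $\gamma n+\frac5{2\beta}\ln n$ and
that, seen from this point, $Q_n$ converges without any rescaling to a nondegenerate random function.
Finally we follow the curve through all larger flow rates. The first two results are proven for pipe laws
with an arbitrary power.

The paper is arranged as follows. Section~\ref{s.brw} collects the facts about branching random walks that
we use. In Section~\ref{s.main} we define the flow and state our results, and in Section~\ref{s.lit} we
compare them with earlier work. Section~\ref{s.count} relates the flow to the number of well separated
paths with a small sum of thresholds. Each of the last three sections proves one of the theorems.

We write $x_+:=\max\{x,0\}$. The symbol $\oP(1)$ denotes a sequence that tends to $0$ in probability, and
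$\OP(1)$ denotes a tight sequence. The letter $C$ stands for a finite deterministic constant whose value
may change from line to line.

\section{The branching random walk of the thresholds}\label{s.brw}
Fix an integer $b\ge2$ and consider the tree with root $\rt$ in which every vertex has $b$ children. We
denote by $|u|$ the depth of a vertex $u$, by $u^-$ its parent and by $u_i$ its ancestor at depth $i$. The
relation $u\le v$ means that $u$ is an ancestor of $v$ or equals $v$. The pipe from $u^-$ to $u$ is
labelled by $u$. The thresholds $(\tau_u)_{u\ne\rt}$ are independent copies of a real random variable
$\tau$, and $\F_n$ is generated by those with $|u|\le n$. A superscript $u$ indicates that a quantity is
computed in the subtree with root $u$.

\emph{Throughout the paper we assume that $\E(e^{\lambda\tau})<\infty$ for all $\lambda\in\R$, that the law
of $\tau$ is not carried by a set of the form $a+h\mathbb Z$, and that the function
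$\Lambda(\lambda):=\ln(b\,\E(e^{-\lambda\tau}))$ satisfies $\beta\Lambda'(\beta)=\Lambda(\beta)$ for some
$\beta>0$.}

Given the first condition, the other two hold whenever $\tau$ has no atoms. In particular, uniform and
Gaussian thresholds are covered. Set $\gamma:=-\Lambda(\beta)/\beta$ and
\[
V(u):=\beta\sum_{\rt<v\le u}(\tau_v-\gamma).
\]
Then $V$ is a branching random walk in the boundary case. That is, the many-to-one formula
\begin{equation}\label{e.mto}
\E\Big(\sum_{|u|=n}e^{-V(u)}F(V(u_1),\dots,V(u_n))\Big)=\E\big(F(S_1,\dots,S_n)\big),\qquad F\ge0,
\end{equation}
holds with a centred random walk $S$, started at $0$, whose steps have variance $\sigma^2\in(0,\infty)$.
Define
\[
M_n:=\min_{|u|=n}V(u),\qquad W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)} .
\]
Our assumptions imply the hypotheses of the following two known results.

\begin{proposition}\label{p.mart}
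\emph{(a) (\cite{BK04,A13}, see also \cite{Shi15})} Almost surely $M_n\to\infty$, $W_n\to0$ and
$D_n\to D\in(0,\infty)$.

\emph{(b) (Theorem 1.1 of \cite{AS14} and Theorem 1.2 of \cite{M16})} For every bounded continuous
$F:\R\to\R$,
\[
\sqrt n\sum_{|u|=n}e^{-V(u)}F\Big(\frac{V(u)}{\sigma\sqrt n}\Big)\to
\sqrt{\frac2{\pi\sigma^2}}\;D\int_0^\infty F(r)\,re^{-r^2/2}\dd r\qquad\text{in probability.}
\]
\end{proposition}

\begin{proposition}\label{p.tail}
\emph{(a) (Lemma 4.4 of \cite{H16})} We have $\PP(M_n<\frac32\ln n-z)\le C(1+z_+)e^{-z}$ for all $n\ge1$ and
$z\in\R$, the case $z<0$ being trivial.

\emph{(b) (Theorem 1.1 of \cite{CL26})} There is a constant $C_*\in(0,\infty)$ such that, whenever
$z_n\to\infty$ and $z_n=O(\sqrt n)$,
\[
\PP\big(M_n<\tfrac32\ln n-z_n\big)\sim C_*z_n\exp\Big(-z_n-\frac{z_n^2}{2\sigma^2n}\Big).
\]
\end{proposition}

Let us record two consequences of Proposition~\ref{p.mart}. Part (a), applied in the subtrees, shows that
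almost surely, for all $v$ and $K$,
\begin{equation}\label{e.cascade}
\lim_{k\to\infty}\sum_{w\ge v,\,|w|=k}V(w)e^{-V(w)}=e^{-V(v)}D^v
\qquad\text{and}\qquad D=\sum_{|v|=K}e^{-V(v)}D^v .
\end{equation}
Moreover, for bounded continuous $F$ we have
\begin{equation}\label{e.bessel}
\sum_{|u|=n}V(u)e^{-V(u)}F\Big(\frac{V(u)}{\sigma\sqrt n}\Big)\to
D\sqrt{\frac2\pi}\int_0^\infty F(r)\,r^2e^{-r^2/2}\dd r\qquad\text{in probability.}
\end{equation}
For compactly supported $F$ this is part (b). It extends to bounded $F$ because the weights
$V(u)e^{-V(u)}$ are eventually positive and their sum tends to $D$, the total mass of the limit.

We also need two standard facts about $S$, see Section~2 of \cite{A13} or the appendix of \cite{Shi15}. The
renewal function $U$ of its strict descending ladder heights satisfies, for $y\ge0$,
\begin{equation}\label{e.renewal}
C^{-1}(1+y)\le U(y)\le C(1+y)\qquad\text{and}\qquad U(y)=\E\big(U(y+S_1)\one_{\{y+S_1\ge0\}}\big).
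\end{equation}
Furthermore, for $L,y\ge0$ and $n\ge1$,
\begin{equation}\label{e.ballot}
\PP\Big(\min_{i\le n}S_i\ge-L,\ S_n\le y\Big)\le C(1+L)(1+L+y)^2n^{-3/2}.
\end{equation}

\section{The flow problem on the tree}\label{s.main}
We now define the flow curve and the random function that will turn out to be its limit, and we state the
three theorems.

\subsection{Set-up}
Fix $\rho>0$ and put $\alpha:=1/\rho$. The value $\rho=1$ gives the model of a Bingham fluid used in
\cite{S23,MR25}. Other values give pipe laws of Herschel--Bulkley type.

\begin{definition}
An \emph{equilibrium} of depth $n$ at pressure $P\in\R$ is a family $(p_u)_{|u|\le n}$ of real numbers,
with $p_\rt=P$ and $p_z=0$ for $|z|=n$, such that the flows
\[
q_u:=(p_{u^-}-p_u-\tau_u)_+^{\rho}
\]
satisfy $q_u=\sum_{v:\,v^-=u}q_v$ for $1\le|u|<n$. The pipe $u$ is \emph{open} if $q_u>0$.
\end{definition}

Lemma~\ref{l.var} below shows that an equilibrium exists and that its flows are unique. We set
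\[
Q_n(P):=\sum_{|u|=1}q_u\qquad\text{and}\qquad
N_n(P):=\#\{u:|u|=\lfloor n/2\rfloor,\ q_u>0\}.
\]
Thus $N_n(P)$ counts the channels that cross the middle of the network. The flow is positive if and only if
$P>Y_n:=\gamma n+M_n/\beta$. The relevant pressures and the relevant constant are
\[
m_n:=\gamma n+\frac{3}{2\beta}\ln n,\qquad a_n:=\gamma n+\frac{3/2+\rho}{\beta}\ln n,\qquad
c:=\frac{C_*\Gamma(1+\rho)}{\beta^{\rho}} .
\]

For a continuous nondecreasing function $F:\R\to[0,\infty)$ let $\A F(p)$ be the unique $q\ge0$ with
\[
q=F(p-q^\alpha).
\]
If $F$ is the flow curve of a network, then $\A F$ is the flow curve after a pipe with threshold $0$ has been
put in front of it. The function $\A F$ is again continuous and nondecreasing, $\A F\le F$, and $\A$
preserves the pointwise order. Define recursively
\begin{equation}\label{e.GK}
G_0(p):=cDe^{\beta p},\qquad G_{K+1}(p):=\sum_{|u|=1}\A G^u_K(p+\gamma-\tau_u).
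\end{equation}
By (\ref{e.cascade}) we have $G_1\le G_0$, and hence $G_{K+1}\le G_K$ for all $K$. We may therefore set
\[
G:=\lim_{K\to\infty}G_K .
\]

\subsection{Main results}
The first result concerns the onset of flow. Let $\mathbf e$ be a standard exponential variable. Given
$\mathbf e$, let $(y_i)_{i\ge1}$ be the atoms of a Poisson process on $(0,\infty)$ with intensity
$\mathbf e\beta e^{\beta y}\dd y$, and put $y_0:=0$.

\begin{theorem}\label{t.onset}
For every $x>0$ we have, in distribution,
\[
n^\rho Q_n(Y_n+x)\to\sum_{i\ge0}(x-y_i)_+^\rho\qquad\text{and}\qquad N_n(Y_n+x)\to\#\{i\ge0:y_i<x\}.
\]
The expectations converge as well. That is, $\E(N_n(Y_n+x))\to e^{\beta x}$ and
\[
n^\rho\,\E\big(Q_n(Y_n+x)\big)\to x^\rho+\int_0^x(x-y)^\rho\beta e^{\beta y}\dd y .
\]
For $\rho=1$ the last limit equals $(e^{\beta x}-1)/\beta$.
\end{theorem}

We prove this in Section~\ref{s.onset}. The next theorem, proven in Section~\ref{s.wave}, is our main
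result. It says how far the exponential growth extends and what replaces it.

\begin{theorem}\label{t.wave}
\emph{(i)} If $P_n-m_n\to\infty$ and $P_n-a_n\to-\infty$ for a deterministic sequence $(P_n)$, then
\[
e^{-\beta(P_n-a_n)}Q_n(P_n)\to cD\qquad\text{in probability.}
\]
\emph{(ii)} For every $L>0$,
\[
\sup_{|p|\le L}|Q_n(a_n+p)-G(p)|\to0\qquad\text{in probability.}
\]
For each $p\in\R$ the sequence $n^{-\rho}N_n(a_n+p)$ is asymptotically bounded away from $0$ and $\infty$ in
probability.

\emph{(iii)} Almost surely $G$ is continuous, nondecreasing and strictly positive, $G(p)\sim cDe^{\beta p}$
as $p\to-\infty$, and
\begin{equation}\label{e.wave}
G(p)=\sum_{|u|=1}\A G^u(p+\gamma-\tau_u)\qquad\text{for all }p\in\R .
\end{equation}
\end{theorem}

The functions $G^u$ in (\ref{e.wave}) are independent copies of $G$. Hence adding one level to the network
shifts $G$, in distribution, by $\gamma$. In this sense $G$ is a random travelling wave with speed $\gamma$.
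Remark~\ref{r.var} gives a variational description of it.

For the last theorem let $\rho=1$. Then for each $q>0$ there is exactly one pressure $\Pi_n(q)$ at which the
flow equals $q$, see Section~\ref{s.large}. Put $\bar\tau:=\E(\tau)$, and let $R_n:=\sum_{i=1}^nb^{-i}$ be
the resistance of the network for a Newtonian fluid.

\begin{theorem}\label{t.large}
Let $\rho=1$ and $q_0>0$, and write $\ell:=\min\{\lfloor\log_bq\rfloor_+,n\}$. Then
\[
\sup_{n\ge1}\ \sup_{q\ge q_0}\ \E\,\Big|\Pi_n(q)-R_nq-\bar\tau\ell-\gamma(n-\ell)
-\frac5{2\beta}\ln(1+n-\ell)\Big|<\infty .
\]
\end{theorem}

\begin{corollary}\label{c.perm}
Let $\rho=1$. Almost surely $G$ is convex, and its slope tends to $0$ at $-\infty$ and to the Newtonian
permeability $b-1$ at $+\infty$.
\end{corollary}

Thus the permeability makes its whole transition within bounded distance of $a_n$. In contrast, the apparent
yield pressure $\Pi_n(q)-R_nq$ grows only logarithmically in $q$, and it comes close to its final value
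$\bar\tau n$ only when $q$ is of order $b^n$.

\section{Motivation -- The predictions for Bingham fluids}\label{s.lit}
Nonlinear flow curves in random networks with thresholds were found numerically by Roux and Herrmann
\cite{RH87}. Liu et al.\ \cite{L19} related the successive opening of channels to directed polymers.
Schimmenti et al.\ \cite{S23} introduced the model on the binary tree with $\rho=1$. They argued from replica
symmetry breaking that the first channels are low-lying paths which hardly overlap, so that their flows add
up. By pruning the tree and studying a discrete KPP equation, in part numerically, they arrived at the mean
number $e^{\beta x}$ of channels and at the mean flow $(e^{\beta x}-1)/(\beta n)$, see (13) and (14) in
\cite{S23}. Matching the slope of this expression with the Newtonian one, they estimated that the
permeability saturates at $Y_n+\beta^{-1}\ln n$, with about $n$ open channels. They also observed that the
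offset of the flow curve evolves much more slowly. Munier and Rosso \cite{MR25} confirmed the asymptotic
predictions by simulating trees with thousands of generations.

Theorem~\ref{t.onset} proves the two formulae, and Theorem~\ref{t.wave} with Corollary~\ref{c.perm} proves the
estimate of the saturation pressure. Note that we count channels at mid-depth, whereas \cite{S23} counts open
outlets, about which we make no claim. As far as we know, the limit $G$ and the formula in
Theorem~\ref{t.large} have not been predicted.

\begin{remark}
In \cite{S23,MR25} the root is fed through one more pipe, with threshold $\tau_\rt$ say. The flow curve is then
$\A Q_n(\cdot-\tau_\rt)$. Since $F(p-F(p)^\alpha)\le\A F(p)\le F(p)$, and since our proof of
Theorem~\ref{t.onset} gives locally uniform convergence in $x$, the law of the flow at onset is unchanged. In
Theorem~\ref{t.wave}(ii) the limit becomes $\A G(\cdot-\tau_\rt)$, and in Theorem~\ref{t.large} one adds
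$\tau_\rt+q$ to $\Pi_n(q)$. For $b=2$ this gives the limiting permeability $1/2$ of \cite{S23}.
\end{remark}

On the rigorous side, A\"id\'ekon \cite{A13} proved that $Y_n-m_n$ converges in distribution. The paths within
bounded distance of the minimum form Poissonian clusters, see Madaule \cite{M17} and Mallein \cite{Ma18}. For
branching Brownian motion, Cortines, Hartung and Louidor \cite{CHL19} determined the size of the extreme level
sets, which exceeds the number of clusters by a linear factor. These results suggest the first assertion of
Theorem~\ref{t.onset}, but they do not give the convergence of the mean. Nor do they reach the pressure $a_n$,
where polynomially many channels are open and their flows no longer add up.

Several of our tools are classical. The variational principle for nonlinear networks goes back to Duffin
\cite{D47}. Moment estimates for a branching random walk killed at a barrier are used in \cite{BK04,A13}.
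Resampling weights along an optimal path is a device from first passage percolation, cf.\ \cite{BK93}, and
the use of independent subtrees to obtain exponential tails is in the spirit of \cite{McD95}.

\section{From the flow to the counting of channels}\label{s.count}
Replacing $\tau_u$ by $\beta(\tau_u-\gamma)$, $p_u$ by $\beta(p_u-\gamma(n-|u|))$ and $q_u$ by
$\beta^\rho q_u$ maps equilibria to equilibria. All our statements are compatible with this change of units.
(In Theorem~\ref{t.large} it changes $q_0$ and moves $\ell$ by a bounded amount.)
\emph{From now on we therefore assume that $\beta=1$ and $\gamma=0$.} Then $V(u)$ is the sum of the thresholds
on the path to $u$, $Y_n=M_n$, $m_n=\frac32\ln n$ and $a_n=m_n+\rho\ln n$.

Define the conjugate functions
\[
\Psi(q):=\frac{q^{1+\alpha}}{1+\alpha},\qquad
\Psi^*(y):=\max_{q\ge0}\,(qy-\Psi(q))=\frac{y_+^{1+\rho}}{1+\rho}.
\]
Note that $\Psi$ is superadditive and that for $j>0$
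\begin{equation}\label{e.legendre}
\max_{q\ge0}\,(qy-j\Psi(q))=j^{-\rho}\Psi^*(y),\qquad\text{with maximiser }q=j^{-\rho}y_+^\rho .
\end{equation}
Whenever numbers $q_w\ge0$ are given at some depth, we extend them to smaller depths by
$q_u:=\sum_{w\ge u}q_w$. With this convention set
\begin{equation}\label{e.Phi}
\Phi_n(P):=\max\Big\{\sum_{|z|=n}q_z(P-V(z))-\sum_{1\le|u|\le n}\Psi(q_u)\ :\ q_z\ge0\text{ for }|z|=n\Big\}.
\end{equation}
For $|w|\le n$ put $M_n(w):=\min\{V(z):z\ge w,\ |z|=n\}$.

\begin{lemma}\label{l.var}
\emph{(a)} An equilibrium exists, and its flows form the unique maximiser in (\ref{e.Phi}). The function
$\Phi_n$ is convex and continuously differentiable with $\Phi_n'=Q_n$. For $n\ge2$,
\begin{equation}\label{e.rec}
Q_n(P)=\sum_{|u|=1}\A Q^u_{n-1}(P-\tau_u).
\end{equation}
\emph{(b)} Let $0\le K\le n$ and let $(p_u)_{|u|\le K}$ be real numbers with $p_\rt=P$. Then
\[
\Phi_n(P)\le\sum_{1\le|u|\le K}\Psi^*(p_{u^-}-p_u-\tau_u)+\sum_{|v|=K}\Phi^v_{n-K}(p_v).
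\]
If $K=n$, we require $p_v=0$ for $|v|=n$ and omit the last sum.

\emph{(c)} Let $1\le j\le n$. The equilibrium flows satisfy $q_w\le j^{-\rho}(P-M_n(w))_+^\rho$ for $|w|=j$,
and
\[
\Phi_n(P)\le j^{-\rho}\sum_{|w|=j}\Psi^*(P-M_n(w)).
\]
\emph{(d)} Let $1\le k\le n$. For all nonnegative numbers $(q_w)_{|w|=k}$,
\[
\Phi_n(P)\ge\sum_{|w|=k}\big(q_w(P-M_n(w))-n\Psi(q_w)\big)-\sum_{1\le|u|\le k}\Psi(q_u).
\]
\end{lemma}

\begin{proof}
(a) The functional in (\ref{e.Phi}) is strictly concave and tends to $-\infty$ at infinity. Its unique maximiser
is characterised by
\begin{equation}\label{e.KKT}
V(z)+\sum_{\rt<u\le z}q_u^\alpha\ge P\quad\text{for all }|z|=n,\qquad\text{with equality if }q_z>0 .
\end{equation}
The pipe law is equivalent to $p_{u^-}-p_u\le\tau_u+q_u^\alpha$, with equality if $q_u>0$. Summation along paths
shows that every equilibrium satisfies (\ref{e.KKT}). Conversely, given (\ref{e.KKT}), put $p_\rt:=P$ and
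$p_u:=\min_{z\ge u,|z|=n}\sum_{u<v\le z}(\tau_v+q_v^\alpha)$ for $u\ne\rt$. A leaf with $q_z>0$ attains this
minimum for each of its ancestors, so the pipe law holds. As a maximum of affine functions with a unique
maximiser, $\Phi_n$ is convex and differentiable with derivative $q_\rt=Q_n$, and the derivative of such a
function is continuous. Finally, if $|u|=1$, then (\ref{e.KKT}) restricted to $z\ge u$ is the same condition
for the subtree of $u$ at pressure $P-\tau_u-q_u^\alpha$. This gives (\ref{e.rec}).

(b) By telescoping, the functional in (\ref{e.Phi}) equals
$\sum_{1\le|u|\le K}\big(q_u(p_{u^-}-p_u-\tau_u)-\Psi(q_u)\big)$ plus the sum over $|v|=K$ of the
corresponding functionals of the subtrees at the pressures $p_v$. Now maximise each term separately.

(c) If $q_w>0$, then (\ref{e.KKT}) for an open leaf $z\ge w$ gives $M_n(w)+jq_w^\alpha\le P$. By superadditivity
$\sum_{1\le|u|\le j}\Psi(q_u)\ge j\sum_{|w|=j}\Psi(q_w)$, so the second claim follows from (\ref{e.legendre}).

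(d) Send the amount $q_w$ to one leaf that attains $M_n(w)$.
\end{proof}

We shall apply (c) close to the leaves and (d) close to the root. The point of the next lemma is that the
relevant sums have the same asymptotics at both depths. In this section and the next two we write
\[
k:=\lfloor\sqrt n\rfloor\qquad\text{and}\qquad j:=\lfloor\theta n\rfloor,
\]
where $\theta\in(0,1)$ is fixed. Let $\mathcal G$ be the set of nondecreasing left-continuous functions
$g:\R\to[0,\infty)$ that vanish on $(-\infty,0]$ and grow at most polynomially. Put
$\hat g:=\int_0^\infty g(y)e^{-y}\dd y$. Both $g(y)=y_+^\rho$ and $g=\Psi^*$ satisfy $C_*\hat g=c$.

\begin{lemma}\label{l.count}
Let $g\in\mathcal G$, let $x_n=O(\ln n)$ be deterministic, and set $g_w:=g(m_n+x_n-M_n(w))$.

\emph{(a)} If $|w|\le\theta n$, then $\E(g_w\,|\,\F_{|w|})\le C\big(1+(V(w)-x_n)_+\big)e^{x_n-V(w)}$.

\emph{(b)} We have
\[
\sum_{|w|=k}\Big|e^{-x_n}\E(g_w|\F_k)-C_*\hat g\,V(w)e^{-V(w)}\Big|=\oP(1),\qquad
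e^{-x_n}\sum_{|w|=j}\E(g_w|\F_j)=C_*\hat gD+\oP(1).
\]
\emph{(c)} If in addition $x_n\to\infty$, then for all $\F_k$-measurable sets $\mathcal W_n$ of vertices of
depth $k$,
\[
e^{-x_n}\sum_{w\in\mathcal W_n}g_w=C_*\hat g\sum_{w\in\mathcal W_n}V(w)e^{-V(w)}+\oP(1),\qquad
e^{-x_n}\sum_{|w|=j}g_w=C_*\hat gD+\oP(1).
\]
\end{lemma}

\begin{proof}
Write $g(y)=\eta([0,y))$ with a measure $\eta$, so that $\hat g=\int e^{-s}\eta(\mathrm ds)$, and define
\[
f_l(z):=\E\big(g(m_l-z-M_l)\big)=\int\PP(M_l<m_l-z-s)\,\eta(\mathrm ds).
\]
Proposition~\ref{p.tail}(a) gives $f_l(z)\le C(1+z_+)e^{-z}$. If $z_l\to\infty$ and $z_l=O(\sqrt l)$, then
Proposition~\ref{p.tail}(b) and dominated convergence, with dominating function $C(1+s)e^{-s}$, yield
\begin{equation}\label{e.fl}
f_l(z_l)=(C_*\hat g+o(1))\,z_l\exp\Big(-z_l-\frac{z_l^2}{2\sigma^2l}\Big).
\end{equation}
Since the sequence is arbitrary, this holds uniformly for $z_l\in[l^{1/5},L\sqrt l\,]$, for every $L$. With
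$l:=n-|w|$, the branching property gives
\[
\E(g_w|\F_{|w|})=f_l(z_w),\qquad z_w:=V(w)-x_n-\tfrac32\ln(n/l),
\]
and (a) follows.

Now let $i\in\{k,j\}$ and $l=n-i$. We claim that
\begin{equation}\label{e.both}
\sum_{|w|=i}\Big|e^{-x_n}f_l(z_w)-C_*\hat g\Big(\frac nl\Big)^{3/2}V(w)e^{-V(w)}
e^{-V(w)^2/(2\sigma^2l)}\Big|=\oP(1).
\end{equation}
We may assume that $M_i>0$. Fix $L>1$. If $V(w)/\sqrt i\in[1/L,L]$, then $z_w/V(w)\to1$ and
$z_w^2-V(w)^2=o(l)$ uniformly, because $\ln n=o(\sqrt i)$. By (\ref{e.fl}) these vertices contribute $o(1)D_i$.
By (a) the others contribute at most
\[
CW_i\ln n+C\sum_{|w|=i}V(w)e^{-V(w)}\one_{\{V(w)/\sqrt i\notin[1/L,L]\}} .
\]
The first term is $\oP(1)$, as $\sqrt i\,W_i=\OP(1)$. By (\ref{e.bessel}) the second tends to $0$ in probability
when $n\to\infty$ and then $L\to\infty$. This proves (\ref{e.both}).

For $i=k$ we have $i/l\to0$. Hence (\ref{e.bessel}) allows us to drop $(n/l)^{3/2}$ and the Gaussian factor,
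which gives the first half of (b). For $i=j$ we have $i/l\to\theta/(1-\theta)$, and the second half of (b)
follows from (\ref{e.bessel}) and
\[
(1-\theta)^{-3/2}\sqrt{\frac2\pi}\int_0^\infty r^2\exp\Big(-\frac{r^2}2-\frac{\theta r^2}{2(1-\theta)}\Big)\dd r=1 .
\]
Finally, given $\F_i$ the variables $g_w$ with $|w|=i$ are independent. By (b), applied to $g^2$, the sum of
their conditional variances is $e^{x_n}\OP(1)$. Chebyshev's inequality and (b) now give (c).
\end{proof}

\section{The case of finitely many channels}\label{s.onset}

\begin{proof}[\bf Proof of Theorem~\ref{t.onset}]
The first part of the proof treats the distribution of the flow and the second part that of the number of
channels. In the third part we establish uniform integrability.

\medskip\noindent\underline{Part I}\quad
Let $\Xi_i:=\sum_{|w|=i}\delta_{M_n(w)-m_n}$ and let $i\in\{k,j\}$. Given $\F_i$, the atoms of $\Xi_i$ are
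independent. Apply Lemma~\ref{l.count} with $g=\one_{(0,\infty)}$ and $x_n=x\in\R$. The conditional
probabilities that the atoms fall into $(-\infty,x)$ tend to $0$ uniformly, since $M_i\to\infty$, and their sum
tends to $C_*De^x$. By the Poisson limit theorem, $\Xi_k$ and $\Xi_j$ both converge in distribution, vaguely on
$[-\infty,\infty)$, to a Cox process $\Xi$ with intensity $C_*De^y\dd y$.

Clearly $\Xi_k\le\Xi_j$ for large $n$. Two ordered sequences of integer-valued variables with the same limit law
agree with probability tending to $1$. Therefore
\begin{equation}\label{e.agree}
\PP\big(\Xi_k=\Xi_j\text{ on }(-\infty,x)\big)\to1\qquad\text{for every }x\in\R .
\end{equation}
Use Lemma~\ref{l.var}(d) with $q_w=n^{-\rho}(m_n+x-M_n(w))_+^\rho$. The last sum there is at most
$k\Psi(q_\rt)=kn^{-1-\rho}\OP(1)$. Together with (\ref{e.legendre}) and Lemma~\ref{l.var}(c) this gives
\[
\int\Psi^*(x-y)\,\Xi_k(\mathrm dy)-\oP(1)\le n^\rho\Phi_n(m_n+x)\le
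\Big(\frac nj\Big)^\rho\int\Psi^*(x-y)\,\Xi_j(\mathrm dy).
\]
By (\ref{e.agree}), and since $\theta<1$ is arbitrary, the middle term differs from the integral on the left by
$\oP(1)$.

By Skorokhod's representation we may thus assume that almost surely $\Xi_k\to\Xi$ and
$n^\rho\Phi_n(m_n+x)\to\int\Psi^*(x-y)\,\Xi(\mathrm dy)$ for all rational $x$. These functions are convex and
the limit is continuously differentiable, so the derivatives converge locally uniformly. Moreover $M_n-m_n$,
the lowest atom of $\Xi_k$, converges to the lowest atom $\xi$ of $\Xi$. Hence, jointly with $\Xi_k\to\Xi$,
\[
n^\rho Q_n(M_n+x)\to\int(x+\xi-y)_+^\rho\,\Xi(\mathrm dy).
\]
The variable $\mathbf e:=C_*De^{\xi}$ is standard exponential. Given $D$ and $\xi$, the other atoms of $\Xi$,
shifted by $-\xi$, form a Poisson process on $(0,\infty)$ with intensity $\mathbf e\,e^y\dd y$. This identifies
the limit.

\medskip\noindent\underline{Part II}\quad
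Let $x>0$, $P:=M_n+x$ and $\theta>1/2$. Put $Z_n:=\sum_{|w|=k}(P-M_n(w))_+^\rho$, and let $\zeta_n$ be the least
positive summand. By Part I we have $n^\rho Q_n(P)=Z_n+\oP(1)$. Since almost surely no $y_i$ equals $x$, the
pair $(Z_n,\zeta_n)$ converges in distribution to a pair $(Z,\zeta)$ with $\zeta>0$, and the number of positive
summands converges to $\#\{i\ge0:y_i<x\}$.

By (\ref{e.agree}) and the tightness of $P-m_n$, we may assume that $\Xi_k$, $\Xi_{\lfloor n/2\rfloor}$ and
$\Xi_j$ agree on $(-\infty,P-m_n)$. Every open pipe $w$ has $M_n(w)<P$. If all pipes of depth $j$ with this
property are open, then so are all such pipes of depth $\lfloor n/2\rfloor$, and $N_n(P)$ equals the number of
positive summands of $Z_n$. Otherwise Lemma~\ref{l.var}(c) gives
$n^\rho Q_n(P)\le(n/j)^\rho(Z_n-\zeta_n)$. The limit superior of the probability of this event is at most
$\PP(\zeta\le(1-\theta^\rho)Z)$, which tends to $0$ as $\theta\uparrow1$.

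\medskip\noindent\underline{Part III}\quad
Now let $j=\lfloor n/2\rfloor$. Call a vertex $w$ of depth $j$ \emph{low} if $M_n(w)\le M_n+x$. By
Lemma~\ref{l.var}(c), both $N_n(M_n+x)$ and $n^\rho Q_n(M_n+x)$ are at most a constant times the number of low
vertices. It remains to show that this number is uniformly integrable.

Choose $s_1<s_2$ with $\PP(\tau\le s_1)>0$ and $\PP(\tau\ge s_2)>0$, and call a pipe \emph{heavy} if its
threshold is at least $s_2$. Let $z(w)$ be the lexicographically first leaf $z\ge w$ that attains $M_n(w)$. Fix
a small $\delta>0$. A low vertex $w$ is \emph{regular} if the path from $w$ to $z(w)$ has at least $\delta n$
heavy pipes. Let $X_n$ be the number of regular low vertices and $X'_n$ the number of the other low vertices.
We show that $\E(X_n')\to0$ and $\sup_n\E(X_n^2)<\infty$, which suffices.

By (\ref{e.mto}),
\[
\E(X_n')\le e^{\delta n}\,\PP\big(\#\{i\in(j,n]:S_i-S_{i-1}\ge s_2\}<\delta n\big)+b^n\,\PP(M_n+x>\delta n).
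\]
As $\PP(S_1\ge s_2)>0$, the first term tends to $0$ for small $\delta$ by Hoeffding's inequality. For the second,
consider the at least $n^2$ subtrees at depth $i:=\lceil2\log_bn\rceil$. For all $\lambda>0$,
\[
\PP(M_n>\delta n/2)\le\big(b\,\E(e^{\lambda\tau})\big)^ie^{-\lambda\delta n/4}+\PP(M_{n-i}>\delta n/4)^{n^2}.
\]
By Part I the last probability tends to $0$. Taking $\lambda$ large, we see that the right-hand side is
$o(b^{-n})$. Thus $\E(X_n')\to0$.

To bound $\E(X_n^2)$, fix $d\in\N$ with $d(s_2-s_1)>x$. Let $w\ne w'$ have depth $j$, and let $B$ and $B'$ be
sets of $d$ pipes in the subtrees of $w$ and $w'$, respectively. Consider two events.
\begin{itemize}
\item $\mathcal E(B,B')$: the vertices $w$ and $w'$ are low, the sets $B$ and $B'$ lie on the paths to $z(w)$ and
$z(w')$, and all their pipes are heavy.
\item $\mathcal E^*(B,B')$: both $M_n(w)$ and $M_n(w')$ are strictly smaller than $M_n(w'')$ for every other
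$w''$ of depth $j$, and $B$ and $B'$ lie on the paths to $z(w)$ and $z(w')$.
\end{itemize}
Take a configuration in $\mathcal E(B,B')$ and replace the thresholds in $B\cup B'$ by arbitrary values not
exceeding $s_1$. Then $M_n(w)$ and $M_n(w')$ decrease by more than $x$, while the other $M_n(w'')$ do not change.
A leaf $z\ge w$ whose path misses a pipe of $B$ gains strictly less than the former optimal leaf. Hence the path
to every new optimal leaf contains $B$, and likewise for $B'$. The new configuration therefore belongs to
$\mathcal E^*(B,B')$. Conditioning on the thresholds outside $B\cup B'$, we infer that
\[
\PP(\mathcal E^*(B,B'))\ge\PP(\tau\le s_1)^{2d}\,\PP(\mathcal E(B,B')).
\]
Any configuration lies in at most $2n^{2d}$ of the events $\mathcal E^*(B,B')$. Consequently,
\[
\binom{\lceil\delta n\rceil}{d}^2\,\E\big(X_n(X_n-1)\big)\le\sum_{B,B'}\PP(\mathcal E(B,B'))\le Cn^{2d},
\]
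so $\E(X_n^2)$ is bounded. The expectations of the limits are given by Campbell's formula and
$\E(\mathbf e)=1$.
\end{proof}

\section{Convergence to the travelling wave}\label{s.wave}
This section contains the proof of Theorem~\ref{t.wave}. At the pressure $a_n$ the pipes near the root carry
flows of order one, so the last sum in Lemma~\ref{l.var}(d) can no longer be neglected. We keep its first $K$
levels, which produce $G_K$. The levels between $K$ and $k$ are controlled by killing the paths that come too
close to the origin.

Put $\mu_v:=ce^{-V(v)}D^v$. For $p\in\R$ and $h=(h_v)_{|v|=K}$ define
\begin{equation}\label{e.J}
J_K(p,h):=\sum_{|v|=K}\nu_v(1+p-h_v)-\sum_{1\le|u|\le K}\Psi(\nu_u),\qquad\text{where }\nu_v:=\mu_ve^{h_v}
\text{ for }|v|=K,
\end{equation}
and set $H_K(p):=\sup_hJ_K(p,h)$.

\begin{lemma}\label{l.G}
\emph{(a)} The function $G$ is nondecreasing and $p\mapsto e^{-p}G(p)$ is nonincreasing. In particular $G$ is
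continuous. It satisfies (\ref{e.wave}).

\emph{(b)} The supremum defining $H_K(p)$ is attained. At the maximiser,
\begin{equation}\label{e.opt}
h_v=p-\sum_{\rt<u\le v}\nu_u^\alpha\qquad\text{and}\qquad
H_K(p)=\sum_{1\le|u|\le K}\Psi^*(\nu_u^\alpha)+\sum_{|v|=K}\mu_ve^{h_v}.
\end{equation}
Moreover, $H_K'=G_K$, and $H_K(p)$ decreases to $H(p):=\int_{-\infty}^pG(y)\dd y$ as $K\to\infty$.
\end{lemma}

\begin{proof}
(a) Suppose that $F(p+t)\le e^tF(p)$ for all $p\in\R$ and $t\ge0$. If $q=\A F(p)$ and $q'=\A F(p+t)$, then
$q'\ge q$, and so $q'\le F(p+t-q^\alpha)\le e^tq$. By induction each $G_K$ has both monotonicity properties, and
hence so has $G$. By Dini's theorem $G_K\to G$ locally uniformly, and we may pass to the limit in (\ref{e.GK}).

(b) As a function of $(\nu_v)_{|v|=K}$, with $h_v=\ln(\nu_v/\mu_v)$, the expression (\ref{e.J}) is strictly
concave, tends to $-\infty$ at infinity and has infinite slope at $\nu_v=0$. So it has a unique critical point,
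which is the maximiser and is characterised by the first equation in (\ref{e.opt}). This equation gives
$\sum_v\nu_v(p-h_v)=\sum_u\nu_u^{1+\alpha}$, and the second equation follows.

Restricted to the subtree of a vertex $u$ of depth $1$, the first equation is the same equation with $K-1$
levels and with $p-\tau_u-\nu_u^\alpha$ in place of $p$. By (\ref{e.GK}) and induction, $\nu_\rt=G_K(p)$. As
in Lemma~\ref{l.var}(a) it follows that $H_K'=G_K$. Since $0\le H_K(p)\le\mu_\rt e^p$, we have
$H_K(p)=\int_{-\infty}^pG_K(y)\dd y$, and $G_K\downarrow G$ completes the proof.
\end{proof}

Let $\kappa:=8\rho+6$ and $2\le K<k$. A vertex $w$ of depth $k$ is called \emph{alive} if
$V(w_i)\ge\kappa\ln i$ for all $K\le i\le k$. Otherwise it is \emph{killed}. Set
\[
d_u:=\sum_{w\ge u,\ w\text{ alive}}V(w)e^{-V(w)}\quad(|u|\le k),\qquad
\Delta:=\sum_{w\text{ killed}}V(w)_+e^{-V(w)} .
\]
Note that $d_\rt+\Delta$ does not depend on $K$ and tends to $D$ as $k\to\infty$. The next lemma says that the
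killing removes little mass and that the remaining mass is well spread out.

\begin{lemma}\label{l.kill}
For every $\delta>0$,
\[
\lim_{K\to\infty}\limsup_{k\to\infty}\PP\Big(\Delta+\sum_{K<|u|\le k}d_u^{1+\alpha}>\delta\Big)=0 .
\]
\end{lemma}

\begin{proof}
The probability of $\Omega_L:=\{\inf_uV(u)\ge-L\}$ tends to $1$ as $L\to\infty$. By (\ref{e.renewal}) the process
$U_i:=U(L+S_i)\one_{\{\min_{l\le i}S_l\ge-L\}}$ is a martingale. Using (\ref{e.mto}), a union bound over the time
of killing and (\ref{e.ballot}), we obtain
\[
\E(\Delta\one_{\Omega_L})\le C\sum_{i=K}^k\E\big(U_k\one_{\{S_i<\kappa\ln i\}}\big)
=C\sum_{i=K}^k\E\big(U_i\one_{\{S_i<\kappa\ln i\}}\big)
\le C\sum_{i\ge K}\frac{(1+L+\kappa\ln i)^4}{i^{3/2}} .
\]
This tends to $0$ as $K\to\infty$, which deals with $\Delta$.

Let $K<i\le k$. The sum $\sum_{|u|=i}d_u^2$ runs over the pairs of alive vertices whose last common ancestor $v$
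has some depth $l\in[i,k]$. Such a $v$ satisfies $V(v)\ge\kappa\ln l$. If $l<k$ and $v'$ is a child of $v$, then
$d_{v'}$ is at most the sum of $CU(V(w))e^{-V(w)}$ over those $w\ge v'$ of depth $k$ for which $V\ge0$ on the
path from $v'$ to $w$. Given $\F_l$, these sums are independent for different children. By (\ref{e.mto}) and
(\ref{e.renewal}), each has conditional mean at most $C(1+V(v))e^{-V(v)}$. Hence the pairs that belong to $v$
contribute in conditional mean at most
\[
C(1+V(v))^2e^{-2V(v)}\one_{\{V(v)\ge\kappa\ln l\}}\le Cl^{-\kappa/2}e^{-V(v)} .
\]
The same bound is clear for $l=k$. Since $\E(W_l)=1$, we arrive at
\[
\E\Big(\sum_{|u|=i}d_u^2\Big)\le C\sum_{l\ge i}l^{-\kappa/2}\le Ci^{-4\rho-2}.
\]
By Markov's inequality, with probability at least $1-C/K$ we have $d_u\le|u|^{-2\rho}$ for all $K<|u|\le k$. On
this event $\sum_{K<|u|\le k}d_u^{1+\alpha}\le\sum_{i>K}i^{-2}d_\rt\le d_\rt/K$, and the assertion follows.
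\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.wave}]
We first determine the asymptotics of $\Phi_n$. Part I gives upper bounds, Part II controls the levels between
$K$ and $k$, and Part III gives matching lower bounds. In Part IV we differentiate. Throughout, $P_n=m_n+x_n$ is
a deterministic sequence such that $x_n\to\infty$ and
\[
\varepsilon_n:=e^{P_n-a_n}=n^{-\rho}e^{x_n}
\]
is bounded.

\medskip\noindent\underline{Part I}\quad
Lemmas~\ref{l.var}(c) and \ref{l.count}(c) give $\varepsilon_n^{-1}\Phi_n(P_n)\le\theta^{-\rho}cD+\oP(1)$. As
$\theta<1$ is arbitrary,
\begin{equation}\label{e.up1}
\varepsilon_n^{-1}\Phi_n(P_n)\le cD+\oP(1).
\end{equation}
Fix $K$. Since $a_n-a_{n-K}\to0$, it follows that $\Phi^v_{n-K}(a_n+y)\le cD^ve^y+\oP(1)$ for $|v|=K$ and
$y\in\R$. By monotonicity in $y$ this holds uniformly on compact sets, so we may insert a random $y$.

Let $h$ and $\nu$ be as in (\ref{e.opt}), and define $h_u$ for $|u|<K$ by the same formula. Apply
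Lemma~\ref{l.var}(b) with $p_u:=a_n+h_u-V(u)$. Then $p_\rt=a_n+p$ and $p_{u^-}-p_u-\tau_u=\nu_u^\alpha$. By
(\ref{e.opt}) we get $\Phi_n(a_n+p)\le H_K(p)+\oP(1)$. Letting $K\to\infty$, we conclude that
\begin{equation}\label{e.up2}
\Phi_n(a_n+p)\le H(p)+\oP(1).
\end{equation}

\medskip\noindent\underline{Part II}\quad
For $|w|=k$ define
\[
\bar q_w:=n^{-\rho}(P_n-M_n(w))_+^\rho\,\one_{\{w\text{ alive}\}},\qquad\text{and put}\qquad
I_n:=\sum_{K<|u|\le k}\Psi(\bar q_u).
\]
Given $\F_k$, the $\bar q_w$ are independent. For large $n$ we have $x_n\ge0$, and alive vertices satisfy
$V(w)\ge1$. Hence Lemma~\ref{l.count}(a) and $\rho(1+\alpha)=1+\rho$ yield
\[
\E(\bar q_w|\F_k)\le C\varepsilon_nd_w\qquad\text{and}\qquad
\E(\bar q_w^{1+\alpha}|\F_k)\le Cn^{-1}\varepsilon_nd_w .
\]
Rosenthal's inequality \cite{R70} states that $\E((\sum X_i)^s)\le C_s\big(\sum\E(X_i^s)+(\sum\E(X_i))^s\big)$
for independent $X_i\ge0$ and $s\ge1$. Applying it to each $\bar q_u$, we find
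\[
\varepsilon_n^{-1}\E(I_n|\F_k)\le C\,\frac kn\,d_\rt+C\varepsilon_n^\alpha\sum_{K<|u|\le k}d_u^{1+\alpha},
\]
with $C$ independent of $K$. By Lemma~\ref{l.kill} and the conditional Markov inequality, for all $\delta>0$,
\begin{equation}\label{e.err}
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\big(c\Delta+\varepsilon_n^{-1}I_n>\delta\big)=0 .
\end{equation}

\medskip\noindent\underline{Part III}\quad
Assume first that $\varepsilon_n\to0$, and insert $\bar q$ in Lemma~\ref{l.var}(d). By (\ref{e.legendre}) and
Lemma~\ref{l.count}(c), the first sum there equals $\varepsilon_n(cd_\rt+\oP(1))$. The first $K$ levels cost at
most $K\Psi(\bar q_\rt)=\varepsilon_n^{1+\alpha}\OP(1)$. Thus
\[
\varepsilon_n^{-1}\Phi_n(P_n)\ge cD-c\Delta-\varepsilon_n^{-1}I_n-\oP(1).
\]
Together with (\ref{e.err}) and (\ref{e.up1}) this shows that
\begin{equation}\label{e.lim1}
\varepsilon_n^{-1}\Phi_n(P_n)\to cD\qquad\text{in probability.}
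\end{equation}

Now let $P_n=a_n+p$, so that $\varepsilon_n=e^p$. Fix $K$ and a deterministic family $(h_v)_{|v|=K}$ with
$h_v\le p$. For $|w|=k$ and $v=w_K$ put
\[
q_w:=n^{-\rho}(a_n+h_v-M_n(w))_+^\rho\,\one_{\{w\text{ alive}\}}\le\bar q_w .
\]
If $w$ is alive, then by (\ref{e.legendre})
\[
q_w(P_n-M_n(w))-n\Psi(q_w)=(p-h_v)q_w+n^{-\rho}\Psi^*(a_n+h_v-M_n(w)).
\]
Apply Lemma~\ref{l.count}(c), with $\rho\ln n+h_v$ in place of $x_n$, to the alive descendants of $v$. It shows
that $q_v=cd_ve^{h_v}+\oP(1)$, and that the sum of the above terms over these descendants is
$cd_ve^{h_v}(1+p-h_v)+\oP(1)$. By (\ref{e.cascade}) we have $cd_v=\mu_v-c\Delta_v+\oP(1)$, where $\Delta_v\ge0$
is the part of $\Delta$ that comes from descendants of $v$. In particular, the first $K$ levels cost at most
$\sum_{1\le|u|\le K}\Psi(\nu_u)+\oP(1)$, with $\nu$ as in (\ref{e.J}). The remaining levels up to $k$ cost at
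most $I_n$. Since $e^{h_v}(1+p-h_v)\le e^p$, Lemma~\ref{l.var}(d) gives
\[
\Phi_n(a_n+p)\ge J_K(p,h)-ce^p\Delta-I_n-\oP(1).
\]
The terms $\Delta$ and $I_n$ do not depend on $h$, so we may take the maximum over any finite deterministic set
of such families. The maximiser in (\ref{e.opt}) satisfies $h_v\le p$, and $J_K$ is continuous in $h$. Hence for
each $\delta>0$ the finite set can be chosen such that this maximum exceeds $H_K(p)-\delta\ge H(p)-\delta$ with
probability at least $1-\delta$. We let $n\to\infty$ and then $K\to\infty$. In view of (\ref{e.err}) and
(\ref{e.up2}) this results in
\begin{equation}\label{e.lim2}
\Phi_n(a_n+p)\to H(p)\qquad\text{in probability.}
\end{equation}

\medskip\noindent\underline{Part IV}\quad
If random convex functions converge pointwise in probability to a continuously differentiable function, then
their derivatives converge locally uniformly in probability. To see this, pass to subsequences that converge
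almost surely at all rational points. Applying this to (\ref{e.lim2}) gives the first claim of (ii). By
(\ref{e.lim1}) we have $\varepsilon_n^{-1}\Phi_n(P_n+t)\to cDe^t$ for every $t$, and the same argument gives (i).

By Lemma~\ref{l.G}(a) the limit of $e^{-p}G(p)$ as $p\to-\infty$ exists almost surely. Let $p_n\to-\infty$ so
slowly that $\rho\ln n+p_n\to\infty$ and $e^{-p_n}(Q_n(a_n+p_n)-G(p_n))=\oP(1)$. Then (i) identifies the limit as
$cD$. Since $G$ is nondecreasing, it is strictly positive. The rest of (iii) is contained in Lemma~\ref{l.G}(a).

Finally let $P=a_n+p$ and $\theta=1/2$. Lemma~\ref{l.count}(c) gives
$N_n(P)\le\#\{|w|=j:M_n(w)<P\}=n^\rho\OP(1)$. On the other hand, by the Cauchy--Schwarz inequality and
Lemmas~\ref{l.var}(c) and \ref{l.count}(c),
\[
Q_n(P)^2\le N_n(P)\,j^{-2\rho}\sum_{|w|=j}(P-M_n(w))_+^{2\rho}=n^{-\rho}N_n(P)\,\OP(1).
\]
As $Q_n(P)\to G(p)>0$, this completes the proof of (ii).
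\end{proof}

\begin{remark}\label{r.var}
By (\ref{e.cascade}) there is a measure $\mu$ on the infinite rays of the tree, the critical cascade measure,
which gives mass $\mu_u$ to the set $[u]$ of rays through $u$. We claim that $G(p)=\int f\dd\mu$, where $f$ is
the unique maximiser, among bounded nonnegative functions, of
\[
\mathcal J(f):=\int f\,(1+p-\ln f)\dd\mu-\sum_{u\ne\rt}\Psi\Big(\int_{[u]}f\dd\mu\Big).
\]
Indeed, Jensen's inequality gives $\mathcal J\le H_K(p)$ for every $K$. Let $f_K$ be equal to $e^{h_v}$ on $[v]$,
with $h$ as in (\ref{e.opt}). These functions are bounded by $e^p$, so they have a weak limit point $f$ in
$L^2(\mu)$. If the sum in $\mathcal J$ is cut off at a fixed depth, the resulting functional is weakly upper
semicontinuous on $\{0\le f\le e^p\}$, and it is at least $H(p)$ at $f_K$ for large $K$. Hence
$\mathcal J(f)=H(p)$, and $\int f\dd\mu=\lim_KG_K(p)$. Uniqueness follows from strict concavity.
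\end{remark}

\section{The flow curve at large flow rates}\label{s.large}
In this section $\rho=1$, so that $a_n=\frac52\ln n$. We put $a_0:=0$.

The epigraph of $\A F$ is $\{(p,q):F(p-q)\le q\}$, so $\A$ preserves convexity. If $F$ has Lipschitz constant
$1/R$, then $\A F$ has Lipschitz constant $1/(1+R)$. Now $Q_1(P)=\sum_{|u|=1}(P-\tau_u)_+$ and
$R_n=(1+R_{n-1})/b$. By (\ref{e.rec}) and induction, $Q_n$ is convex with Lipschitz constant $1/R_n\le b$. In
particular $\Pi_n$ is well defined and
\begin{equation}\label{e.mono}
q\mapsto\Pi_n(q)-R_nq\quad\text{is nondecreasing.}
\end{equation}
In the same way $G$ is convex. By Theorem~\ref{t.wave}(iii) it is thus an increasing bijection from $\R$ onto
$(0,\infty)$, and by Theorem~\ref{t.wave}(ii)
\begin{equation}\label{e.inv}
\Pi_n(q)-a_n\to G^{-1}(q)\qquad\text{in probability.}
\end{equation}
We begin by turning this tightness into moment bounds.

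\begin{lemma}\label{l.mom}
We have $\sup_n\E\big((\Pi_n(2b)-a_n)_+\big)<\infty$ and $\sup_n\E\big(\Phi_n(a_n)\big)<\infty$.
\end{lemma}

\begin{proof}
Let $T_n$ be the pressure at which $\Phi_n$ equals $1$. By (\ref{e.inv}) and (\ref{e.up1}) there is some $t_0>0$
such that for all $n\ge1$
\[
\PP(\Pi_n(2b)>a_n+t_0)\le\tfrac12\qquad\text{and}\qquad\PP(T_n\le a_n-t_0)\le\tfrac14 .
\]
By a Chernoff bound there is some $L$ with $\PP(\max_{|u|\le d}V(u)>Ld)\le4^{-d}$ for all $d\ge1$.

It follows from (\ref{e.rec}) that $\Pi_n(2b)\le V(u)+2b|u|+\Pi^u_{n-|u|}(2b)$ for $|u|\le n$, where $\Pi_0:=0$.
We use all vertices of depth $d$ if $d<n$, and a single leaf if $d\ge n$. In both cases
\[
\PP\big(\Pi_n(2b)>a_n+t_0+(L+2b)d\big)\le4^{-d}+2^{-b^d},
\]
which gives the first bound.

Since $Q_n$ has Lipschitz constant $b$, we have $Q_n(T_n)^2\le2b\,\Phi_n(T_n)=2b$, and therefore
\begin{equation}\label{e.quad}
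\Phi_n(a_n)\le C\big(1+(a_n-T_n)_+^2\big).
\end{equation}
Let $|u|=d$. Take the equilibrium flow of depth $n$ in the subtree of $u$ at the pressure $T^u_n$, whose total
$q$ is at most $\sqrt{2b}$, and feed it through the path from the root to $u$. Then (\ref{e.Phi}) gives
$\Phi_{n+d}(P)\ge1+q(P-V(u)-T_n^u)-dq^2/2$. Hence $T_{n+d}\le V(u)+bd+T_n^u$.

Put $\pi:=\PP(T_n\le a_n-t_0-(L+b)d)$. If the corresponding event occurs in one of the $b^d$ subtrees, then either
$T_{n+d}\le a_{n+d}-t_0$ or $\max_{|u|\le d}V(u)>Ld$. Thus $1-(1-\pi)^{b^d}\le1/2$, so that $\pi\le b^{-d}$. By
(\ref{e.quad}) this gives the second bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.large}]
We estimate the least energy of a flow from both sides and then pass to its derivative. For $t\ge0$ let
\[
E_n(t):=\min\Big\{\sum_{1\le|u|\le n}\big(\tau_uq_u+\tfrac12q_u^2\big)\ :\ q_z\ge0\text{ for }|z|=n,\ q_\rt=t\Big\}.
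\]
This function is convex with $E_n(0)=0$, and $\Phi_n(P)=\max_t(Pt-E_n(t))$ with unique maximiser $Q_n(P)$. Hence
$E_n'=\Pi_n$ on $(0,\infty)$.

Fix $q\ge q_0$, and set $r:=n-\ell$ and $A:=\bar\tau\ell+a_r$. Let $t\in\{q/2,q,2q\}$. Then $b^\ell\le Ct$, and if
$r\ge1$, then also $tb^{-\ell}\le2b$. In all cases $0\le(R_n-R_\ell)t\le2b$. The variable
\[
X:=\sum_{1\le|u|\le\ell}b^{-|u|}(\tau_u-\bar\tau)
\]
is centred, with variance at most that of $\tau$. In the next two displays the sums over $|v|=\ell$ are omitted
if $r=0$.

For the upper bound, split the flow evenly down to depth $\ell$ and continue optimally in each subtree. Since
$E_r(s)\le s\,\Pi_r(2b)$ for $s\le2b$, we get
\[
E_n(t)\le\tfrac12R_\ell t^2+tA+tX+tb^{-\ell}\sum_{|v|=\ell}\big(\Pi^v_r(2b)-a_r\big)_+ .
\]
For the lower bound, apply Lemma~\ref{l.var}(b) with $K=\ell$, with $p_v=a_r$ for $|v|=\ell$, and with
$p_{u^-}-p_u=\bar\tau+tb^{-|u|}$. The pressure at the root is then $P=A+R_\ell t$. Using $\Psi^*(y)\le y^2/2$, we
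obtain
\[
E_n(t)\ge tP-\Phi_n(P)\ge\tfrac12R_\ell t^2+tA+tX-\frac12\sum_{1\le|u|\le\ell}(\tau_u-\bar\tau)^2
-\sum_{|v|=\ell}\Phi^v_r(a_r).
\]
By Lemma~\ref{l.mom} and $b^\ell\le Ct$, the function $\tilde E(t):=E_n(t)-\frac12R_nt^2-tA$ therefore satisfies
$\E|\tilde E(t)|\le Cq$ at the three values of $t$, with $C$ independent of $n$ and $q$. By (\ref{e.mono}) it is
convex, so
\[
\frac{\tilde E(q)-\tilde E(q/2)}{q/2}\le\Pi_n(q)-R_nq-A\le\frac{\tilde E(2q)-\tilde E(q)}{q}.
\]
Since $a_r-\frac52\ln(1+r)$ is bounded, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c.perm}]
We have seen that $G$ is convex. As it tends to $0$ at $-\infty$, so does its slope. Let $n\to\infty$ in
Theorem~\ref{t.large}. By (\ref{e.inv}) and Fatou's lemma,
\[
\sup_{q\ge1}\E\,\Big|G^{-1}(q)-\frac q{b-1}-\bar\tau\log_bq\Big|<\infty .
\]
Hence $G^{-1}(q)/q\to1/(b-1)$ in probability as $q\to\infty$. By concavity this ratio converges almost surely to
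the limiting slope of $G^{-1}$, which proves the claim.
\end{proof}

\end{document}
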